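\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}

\title{A Liouville Theorem beyond Quadratic Growth for the 2-Hessian Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an admissible solution of \(\sigma_2(D^2u)=1\) in \(\R^n\) is a quadratic polynomial if \(u\le C|x|^2(\log|x|)^\delta\) near infinity, where \(\delta=\delta(n)>0\). The dimension is arbitrary, and no convexity or lower bound is assumed. The theorem follows from a local estimate: if \(|Du|\le Mr\) in \(B_r\) for a number of dyadic radii \(r\) that is polynomial in \(M\), then \(D^2u\) is almost constant and \(|D^2u|\le CM\) in \(B_1\). On a ball of fixed size, the Hessian can be exponentially large in \(M\).
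\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior at large scales of solutions of the 2-Hessian equation
\begin{equation}\label{eq}
 \sigma_2(D^2u)=1 .
\end{equation}
A solution is called admissible if \(\Delta u>0\). Admissible viscosity solutions are smooth \cite{LiWu,CZZ}, so we only consider smooth ones. We prove the following two theorems.

\begin{theorem}\label{main}
For every \(n\ge2\) there is \(\delta=\delta(n)>0\) with the following property. If \(u\) is an admissible solution of \eqref{eq} in \(\R^n\) and
\[
 \limsup_{|x|\to\infty}\frac{u(x)}{|x|^2(\log|x|)^{\delta}}<\infty,
\]
then \(u\) is a quadratic polynomial.
\end{theorem}

\begin{theorem}\label{quant}
For every \(n\ge2\) there is \(p=p(n)\) with the following property. Let \(M\ge2\), \(0<\eta\le1\) and \(\log R\ge (M/\eta)^p\). Let \(u\) be an admissible solution of \eqref{eq} in a neighborhood of \(\overline{B_R}\) such that
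\begin{equation}\label{growth}
 \sup_{B_r}|Du|\le Mr\qquad\text{for }1\le r\le R .
\end{equation}
Then
\[
 \osc_{B_1}D^2u\le\eta,\qquad \sup_{B_1}|D^2u|\le C(n)M .
\]
\end{theorem}

For \(n=2\), J\"orgens' theorem \cite{Jorgens} needs no growth condition. For \(n\ge3\) some condition is necessary, because of Warren's nonpolynomial entire solutions \cite{Warren}. Theorem~\ref{quant} fails if \(R\) is kept fixed as \(M\to\infty\), as we recall in Section~\ref{completion}.

\medskip

We first recall the interior theory. Hessian estimates for \eqref{eq} are due to Warren and Yuan \cite{WarrenYuan} for \(n=3\), to Shankar and Yuan \cite{SYFour} for \(n=4\), and to Li and Wu \cite{LiWu} for all \(n\). For a positive H\"older right-hand side, Zhou and Zhu \cite{ZZ} proved \(C^{2,\alpha}\) regularity of convex solutions, and Chen, Zhou and Zhu \cite{CZZ} removed the convexity. Hung, Liu and Trudinger \cite{HLT} gave another proof of the Hessian estimate, which allows Dini data.

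\medskip

Earlier Liouville theorems are of two kinds. The first kind assumes control from below. Chang and Yuan \cite{ChangYuan} treated almost convex solutions, and Shankar and Yuan \cite{SYDuke} treated semiconvex solutions. Zhou and Zhu \cite{ZZRigid} treated convex solutions of every \(k\)-Hessian equation. For conditions on the growth from below, see \cite{BCGJ,HuJiao}.

The second kind assumes \(|u|\le C(1+|x|^2)\). This is the closest earlier result, proved in all dimensions by Li and Wu \cite{LiWu}. It follows from their interior estimate by scaling, and the argument needs the rescalings \(R^{-2}u(Rx)\) to be bounded. Under the hypothesis of Theorem~\ref{main} they may be unbounded. After normalization they then approach the degenerate equation \(\sigma_2=0\), which has no interior Hessian estimate. We know of no earlier theorem that allows this in all dimensions without control from below.

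The growth rate in Theorem~\ref{main} is probably not optimal. We expect rigidity for growth \(|x|^{2+\varepsilon}\), but we do not prove it.

\medskip

Several ingredients come from earlier work. Proposition~\ref{exp} is the separation argument of Li and Wu with the constants tracked. Lemma~\ref{abp} is a sliding argument in the style of Savin \cite{Savin}. It is carried out in the Legendre--Lewy coordinates used in \cite{ChangYuan,SYDuke,ZZ}, with the gradient term of Pogorelov type estimates \cite{ChouWang}. Lemma~\ref{mono} combines the Bochner--Reilly identity \cite{Reilly} with the radial test functions used for stationary varifolds \cite{Simon}. Section~\ref{oscillation} follows the scheme of Evans and Krylov \cite{Evans,Krylov}.

\medskip

Two difficulties must be overcome. The Hessian bound available at a single scale is exponential in \(M\). Moreover, the constant in the usual weak Harnack inequality is in turn exponential in the ellipticity ratio. We need to replace both exponentials by polynomials.

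For this we use the Lorentzian signature of the quadratic form \(\sigma_2\). Every solution \(h\) of the linearized equation satisfies \(\sigma_2(D^2h)\le0\). This inequality contains no coefficients, and it gives a monotonicity formula for the Euclidean energy \(r^{1-n}\int_{B_r}|Dh|^2\).

Suppose now that \(\Delta u\) almost attains a very large maximum \(\Lambda\) at the center of a large ball. The set where \(\Delta u\ge\Lambda/2\) is a layer of volume of order \(1/\Lambda\). Using the symmetry of the linearized operator, we construct an approximate solution \(h\) that changes across this layer, so its energy is at least of order \(\Lambda\). The monotonicity formula bounds the same energy by \(\Lambda\) times a small factor. Thus \(\Lambda\) cancels, and \(\sup\Delta u\) must increase at a rate depending polynomially on \(M\) alone. The exponential bound shows that this cannot go on for long, so \(\Delta u\le CM^3\). The same function \(h\) then gives a weak Harnack inequality with polynomial constants.

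\medskip

Section~2 collects properties of the linearized operator and proves the exponential bound. Section~3 studies supersolutions of the linearized equation. Section~4 excludes large Hessians. Section~5 proves Theorem~\ref{quant}, and Section~6 proves Theorem~\ref{main}. Throughout, \(c\) and \(C\) are positive constants depending only on \(n\).

\section{The linearized operator}

\subsection{Basic properties}

For a symmetric matrix \(X\), put \(T(X)=(\tr X)I-X\). For an admissible solution \(u\) of \eqref{eq}, write
\[
 A=D^2u,\qquad H=\Delta u,\qquad T=T(A),\qquad Lh=T:D^2h,\qquad T[\xi]=T\xi\cdot\xi .
\]
The matrix \(T(D^2v)\) is divergence free for every smooth \(v\). Hence \(Lh=\operatorname{div}(TDh)\).

Let \(\lambda_1\ge\dots\ge\lambda_n\) be the eigenvalues of \(A\), and let \(T_i=H-\lambda_i\). The equation says that \(H^2=|A|^2+2\). Therefore \(|A|\le H\), \(H\ge1\), and \(\lambda_i\le H/\sqrt2\) for \(i\ge2\). Also \(T_i=(H^2-\lambda_i^2)/(H+\lambda_i)\ge1/H\). Thus
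\begin{equation}\label{ell}
 H^{-1}I\le T\le2HI,\qquad \tr T=(n-1)H,\qquad \det T\ge cH^{n-2}.
\end{equation}

The bilinear form \(T(X):Y=\tr X\tr Y-X:Y\) has exactly one positive direction, and \(T(X):X=2\sigma_2(X)\). The reverse Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
 4\sigma_2(X)\le (T:X)^2\qquad\text{for every symmetric }X .
\end{equation}
If \(\tr X>0\) and \(\sigma_2(X)=1\), then \(X\) and \(A\) lie in the same half of the cone, and so
\begin{equation}\label{garding}
 T:X\ge2 .
\end{equation}
Differentiating the equation and using \eqref{cs}, we have for every unit vector \(e\)
\begin{equation}\label{diff}
 Lu=2,\qquad Lu_e=0,\qquad Lu_{ee}=-2\sigma_2(D^2u_e)\ge0 .
\end{equation}
In particular \(LH\ge0\), and \(L|Du|^2=2\sum_iT_i\lambda_i^2\).

For \(M\ge2\) and \(R\ge1\), let \(\cS(M,R)\) be the class of admissible solutions of \eqref{eq} in a neighborhood of \(\overline{B_R}\) that satisfy \eqref{growth}. If \(u\in\cS(M,R)\) and \(1\le s\le R\), then
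\[
 u_s(x):=s^{-2}u(sx)
\]
belongs to \(\cS(M,R/s)\). By the divergence theorem,
\begin{equation}\label{mass}
 \int_{B_r}H\le CMr^n\qquad(1\le r\le R).
\end{equation}

\subsection{An explicit Hessian bound}

We use three classical results, in the form recorded in \cite[Section~2]{LiWu}. A function \(w\) is called 2-convex if \(\Delta w>0\) and \(\sigma_2(D^2w)>0\).

\begin{enumerate}
\item[(i)] \cite{CNS} For a constant \(a>0\) and smooth boundary data on a ball, \(\sigma_2(D^2v)=a\) has a unique 2-convex solution, smooth up to the boundary.
\item[(ii)] \cite{Trudinger,ChouWang} A smooth 2-convex solution of \(\sigma_2(D^2v)=a\) in \(B_r\) satisfies
\[
 \sup_{B_{r/2}}|Dv|\le Cr^{-1}\sup_{B_r}|v| .
\]
\item[(iii)] \cite[Theorem~4.1]{ChouWang} Let \(\Omega\subset B_2\) be a domain, and let \(u,w\in C^\infty(\overline\Omega)\) be 2-convex. Suppose that \(u\) solves \eqref{eq}, that \(w>u\) in \(\Omega\), and that \(w=u\) on \(\partial\Omega\). If \(|Du|,|Dw|\le1\), then \((w-u)^4|D^2u|\le C\) in \(\Omega\).
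\end{enumerate}

\begin{proposition}\label{exp}
Let \(u\) be an admissible solution of \eqref{eq} near \(\overline{B_1}\), with \(|Du|\le K\) in \(B_1\) and \(K\ge2\). Then \(\Delta u(0)\le\exp(CK^{10})\). Consequently, if \(u\in\cS(M,R)\), then
\begin{equation}\label{expbound}
 \sup_{B_{R/2}}H\le\exp(CM^{10}).
\end{equation}
\end{proposition}

\begin{proof}
Assume \(u(0)=0\). Let \(v\) be the 2-convex solution of \(\sigma_2(D^2v)=1/4\) in \(B_1\) with \(v=u\) on \(\partial B_1\), and put \(\psi=v-u\). By comparison, \(v\) lies between \(u\) and the harmonic extension of its boundary values. That extension has \(C^{1/2}\) seminorm at most \(CK\). Together with (ii), this gives
\begin{equation}\label{vbounds}
 |v|\le K,\qquad |Dv|\le\frac{CK}{1-|x|},\qquad 0\le\psi\le CK(1-|x|)^{1/2}.
\end{equation}

We first find a ball on which \(\psi\) is not too small. Since \(\sigma_2\) is quadratic,
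\[
 T(D^2(u+v)):D^2\psi=-\tfrac32 .
\]
Multiply by a fixed nonnegative \(\zeta\in C_c^\infty(B_{1/16})\) and integrate by parts twice. We obtain
\[
 c\le\sup_{B_{1/16}}\psi\int_{B_{1/16}}\Delta(u+v)\le CK\sup_{B_{1/16}}\psi .
\]
Hence there are \(y\in\overline{B_{1/16}}\) and \(r=cK^{-2}\le1/16\) such that \(\psi\ge c/K\) on \(\overline{B_r(y)}\).

We next carry this bound to the origin. The function \(V=2v\) solves \eqref{eq}. In this step \(L,H,T_i,\lambda_i\) refer to \(V\). By \eqref{garding}, \(L\psi\le1-2<0\). Choose \(K_1=CK\) with \(|V|+|DV|\le K_1\) in \(B_{3/4}\), and set
\[
 \beta=\frac{r}{2\sqrt n\,K_1},\qquad \alpha=\frac{9n}\beta,\qquad \gamma=\frac{16n^2\alpha}{r^2}.
\]
With \(z=x-y\), define
\[
 \varphi=z\cdot DV-V+\frac\alpha2|z|^2-\frac\beta2|DV|^2 .
\]
In coordinates in which \(D^2V\) is diagonal,
\[
 \varphi_i=(z_i-\beta V_i)\lambda_i+\alpha z_i,\qquad
 L\varphi=2+(n-1)\alpha H-\beta\sum_iT_i\lambda_i^2 .
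\]
We claim that
\begin{equation}\label{barrier}
 \gamma\sum_iT_i\varphi_i^2+\beta\sum_iT_i\lambda_i^2\ge n\alpha H\qquad\text{for }r\le|z|\le\tfrac12 .
\end{equation}
Choose \(j\) with \(|z_j|\ge r/\sqrt n\). Then \(\varphi_j=z_j(s\lambda_j+\alpha)\) for some \(s\in[1/2,3/2]\). There are three cases.
\begin{itemize}
\item If \(\lambda_j<-\alpha/3\), then \(T_j\ge H\) and \(\beta T_j\lambda_j^2\ge n\alpha H\).
\item If \(-\alpha/3\le\lambda_j\le H/2\), then \(T_j\ge H/2\) and \(s\lambda_j+\alpha\ge1\).
\item If \(\lambda_j>H/2\), then \(T_j\ge1/H\) and \(s\lambda_j+\alpha\ge H/4\).
\end{itemize}
In the last two cases \(\gamma T_j\varphi_j^2\ge\gamma r^2H/(16n)=n\alpha H\). This proves \eqref{barrier}. It follows that
\[
 \Psi=e^{-\gamma\varphi}-e^{-\gamma\alpha/10}
\]
satisfies \(L\Psi>0\) in this annulus.

We have \(\alpha\ge288K_1\) and \(|\varphi-\alpha|z|^2/2|\le2K_1\) for \(|z|\le1/2\). Hence \(\varphi\ge\alpha/10\) on \(|z|=1/2\), \(\varphi\ge-\alpha\) for \(|z|\le1/2\), and \(\varphi\le\alpha/20\) at \(x=0\). Thus \(\Psi\le0\) on the outer sphere, \(\Psi\le e^{\gamma\alpha}\), and \(\Psi(0)\ge e^{-\gamma\alpha}\). The maximum principle gives \(\psi\ge cK^{-1}e^{-\gamma\alpha}\Psi\) in the annulus, and the same bound holds in \(B_r(y)\). Since \(\gamma\alpha\le CK^{10}\), we conclude that
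\[
 \theta:=\tfrac12\psi(0)\ge\exp(-CK^{10}).
\]

Finally, let \(\Omega\) be the component of \(\{\psi>\theta\}\) containing the origin, and let \(w=v-\theta\). By \eqref{vbounds}, \(\Omega\Subset B_1\) and \(|Du|,|Dw|\le K_2:=CK^3\theta^{-2}\) in \(\Omega\). Apply (iii) to \(K_2^{-2}u(K_2x)\) and \(K_2^{-2}w(K_2x)\). This gives \(|D^2u(0)|\le CK_2^8\theta^{-4}\), which proves the first assertion. For \eqref{expbound}, apply it to \((R/2)^{-2}u(x_0+Rx/2)\), where \(x_0\in B_{R/2}\), with \(K=2M\).
\end{proof}

\section{Supersolutions of the linearized equation}

In this section \(u\in\cS(M,2\rho)\), where \(\rho\ge2\). We let \(f\) be a smooth function on \(\overline{B_{2\rho}}\) with
\[
 f\ge0,\qquad Lf\le0 .
\]
The two main lemmas turn the smallness of \(f\) at one point into integral information.

\subsection{A measure estimate}

The following estimate does not involve an upper bound for \(H\).

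\begin{lemma}\label{abp}
If \(\varepsilon>0\) and \(\min_{\overline{B_{1/4}}}f\le\varepsilon\), then
\[
 \int_{B_{3/4}\cap\{f\le4\varepsilon\}}H\ge\frac cM .
\]
\end{lemma}

\begin{proof}
We may assume \(\varepsilon=1\). Take \(x_0\in\overline{B_{1/4}}\) with \(f(x_0)\le1\). Put \(\kappa=(80n)^{-1/2}\) and
\[
 F=f+20|x-x_0|^2-\frac{|Du|^2}{M^2},\qquad y(x)=x+\frac\kappa M Du(x).
\]
Then \(Ly=0\), and \(|y|\le1\) in \(\overline{B_{3/4}}\).

For \(|\xi|\le1\), minimize \(F-\xi\cdot y\) over \(\overline{B_{1/2}(x_0)}\). This function is at most \(2\) at \(x_0\) and at least \(3\) on the boundary. Every minimum point is therefore interior and satisfies \(f\le4\). Let \(\Gamma\) be the compact set of all minimum points, for all such \(\xi\).

At a minimum point, the matrix \(W=D^2(F-\xi\cdot y)\) is nonnegative, and
\begin{equation}\label{contact}
 0\le T:W=LF\le40(n-1)H-\frac2{M^2}\sum_iT_i\lambda_i^2 .
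\end{equation}
If \(\lambda_i<0\), then \(T_i\ge H\), and \eqref{contact} gives \(\lambda_i^2\le20nM^2\). Hence, on \(\Gamma\),
\[
 Dy=I+\frac\kappa MA\ge\frac12I,\qquad \det Dy\ge\frac{cH}M .
\]
The second inequality also uses \(\lambda_1\ge H/n\).

The map \(\Xi=(Dy)^{-1}DF\) is smooth near \(\Gamma\). It sends each minimum point to its vector \(\xi\), so \(\Xi(\Gamma)\supset B_1\). Differentiating \(DF=Dy\,\Xi\), we get \(W=Dy\,D\Xi\) on \(\Gamma\). By \eqref{ell}, \eqref{contact} and the arithmetic-geometric mean inequality,
\[
 \det W\le\frac{(CH)^n}{\det T}\le CH^2,\qquad\text{and so}\qquad |\det D\Xi|\le CMH .
\]
The area formula gives \(|B_1|\le CM\int_\Gamma H\).
\end{proof}

\subsection{A monotonicity formula}

\begin{lemma}\label{mono}
There is a function \(\phi\ge0\), supported in \(\overline{B_{2\rho}}\), with \(\int\phi H\le CM\rho^3\), such that every \(h\in C^2(\overline{B_{2\rho}})\) satisfies
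\[
 (n-1)\int_{B_1}|Dh|^2\le2\rho^{1-n}\int_{B_{2\rho}}|Dh|^2+\frac12\int\phi\,(Lh)^2 .
\]
\end{lemma}

\begin{proof}
Define a Lipschitz, nonincreasing function \(g\) on \([0,\infty)\) as follows. It equals \(1\) on \([0,1]\) and \(s^{1-n}\) on \([1,\rho]\). It is linear on \([\rho,2\rho]\) and zero on \([2\rho,\infty)\). Put
\[
 \phi(x)=\int_{|x|}^\infty s\,g(s)\,ds .
\]
Then \(\phi\in C^{1,1}(\R^n)\). By Fubini's theorem and \eqref{mass},
\[
 \int\phi H=\int_0^{2\rho}s\,g(s)\Bigl(\int_{B_s}H\Bigr)ds\le CM\rho^3 .
\]

For smooth \(h\) we have \(2\sigma_2(D^2h)=\operatorname{div}(\Delta h\,Dh-D^2h\,Dh)\). Integration by parts gives
\[
 2\int\phi\,\sigma_2(D^2h)=\int\bigl(D^2\phi\,Dh\cdot Dh-|Dh|^2\Delta\phi\bigr),
\]
and this identity extends to \(h\in C^2\) by approximation. With \(r=|x|\), the integrand on the right equals
\[
 (n-1)g|Dh|^2+rg'\bigl(|Dh|^2-(\partial_rh)^2\bigr)\ge\bigl((n-1)g+rg'\bigr)|Dh|^2 .
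\]
The coefficient \((n-1)g+rg'\) equals \(n-1\) for \(r<1\), vanishes for \(1<r<\rho\), and is at least \(-2\rho^{1-n}\) for \(\rho<r<2\rho\). Finally, \(2\sigma_2(D^2h)\le\frac12(Lh)^2\) by \eqref{cs}.
\end{proof}

\subsection{An approximate solution}

We now smooth the set where \(f\) is small by the resolvent of \(H^{-1}L\) at scale \(\rho\).

\begin{lemma}\label{resolvent}
Suppose that \(H\le\Lambda\) in \(B_{2\rho}\), and let \(\varepsilon>0\). There is \(h\in C^2(\overline{B_{2\rho}})\), with \(0\le h\le1\), such that
\begin{align}
 &h\ge\tfrac14\quad\text{on }B_1\cap\{f\le4\varepsilon\},\label{ha}\\
 &\int_{B_{2\rho}}hfH\le C\varepsilon M\rho^n,\label{hb}\\
 &\int_{B_1}|Dh|^2\le\frac{C\Lambda M}\rho .\label{hc}
\end{align}
\end{lemma}

\begin{proof}
Put \(g=(1-f/(8\varepsilon))_+\) and \(\tau=\rho^2/(4n)\). Since \(g\) is Lipschitz, the linear problem
\begin{equation}\label{res}
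 Hh-\tau Lh=Hg\quad\text{in }B_{2\rho},\qquad h=0\quad\text{on }\partial B_{2\rho},
\end{equation}
has a solution \(h\in C^2(\overline{B_{2\rho}})\). The maximum principle gives \(0\le h\le1\).

To prove \eqref{ha}, let
\[
 q=\frac{|x|^2+2(n-1)\tau}{4\rho^2}.
\]
Then \(Hq-\tau Lq\ge0\). Moreover, \(q\ge1\) on \(\partial B_{2\rho}\) and \(q\le1/4\) in \(B_1\). Since \(Lf\le0\), the function \(1-f/(8\varepsilon)-q\) is a subsolution of \eqref{res} that is nonpositive on the boundary. It therefore lies below \(h\), and \eqref{ha} follows.

To prove \eqref{hb}, let \(\nu\) be the outer normal of \(B_{2\rho}\). On the boundary, \(h=0\) and \(Dh=-|Dh|\nu\). Green's formula gives
\[
 \int_{B_{2\rho}}fLh=\int_{B_{2\rho}}hLf-\int_{\partial B_{2\rho}}f\,|Dh|\,T[\nu]\le0 .
\]
Multiplying \eqref{res} by \(f\), we get \(\int hfH\le\int gfH\). Since \(gf\le8\varepsilon\), \eqref{hb} follows from \eqref{mass}.

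To prove \eqref{hc}, multiply \eqref{res} by \(h\). This gives \(\tau\int T[Dh]\le\int_{B_{2\rho}}H\). By \eqref{ell} and \eqref{mass},
\[
 \int_{B_{2\rho}}|Dh|^2\le C\Lambda M\rho^{n-2}.
\]
The equation \eqref{res} also gives \((Lh)^2\le H^2/\tau^2\le C\Lambda\rho^{-4}H\). Both terms on the right in Lemma~\ref{mono} are therefore at most \(C\Lambda M/\rho\).
\end{proof}

\section{Exclusion of large Hessians}

We apply the preceding lemmas to the Laplacian itself. The essential point is that the constants \(\rho\) and \(\varepsilon\) below do not depend on the size of the Hessian.

\begin{lemma}\label{increase}
There is \(C_*=C_*(n)\) with the following property. Put
\[
 \rho=C_*M^6,\qquad \varepsilon=C_*^{-1}M^{-6}\rho^{-n}.
\]
If \(u\in\cS(M,2\rho)\), then
\[
 \sup_{B_{1/4}}H\le\max\Bigl\{C_*M^3,\ (1-\varepsilon)\sup_{B_{2\rho}}H\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let \(\Lambda=\sup_{B_{2\rho}}H\) and \(f=1-H/\Lambda\). Then \(0\le f\le1\), and \(Lf\le0\) by \eqref{diff}. If the conclusion fails, then
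\[
 \Lambda\ge C_*M^3,\qquad \min_{\overline{B_{1/4}}}f\le\varepsilon .
\]
Let \(h\) be given by Lemma~\ref{resolvent}. Fix \(\zeta\in C_c^\infty(B_1)\) with \(0\le\zeta\le1\) and \(\zeta=1\) on \(B_{3/4}\). Let \(\chi\) equal \(1\) on \([0,1/4]\), vanish on \([1/2,1]\), and be linear in between. We have \(4\varepsilon\le1/4\). By Lemma~\ref{abp} and \eqref{ha},
\begin{equation}\label{key}
 \frac cM\le\int\zeta\,\chi(f)\,h\,\Delta u=-\int Du\cdot D\bigl(\zeta\,\chi(f)\,h\bigr)\le CM(I_1+I_2+I_3).
\end{equation}
Here, with \(S=B_1\cap\{f\le1/2\}\),
\[
 I_1=|S|,\qquad I_2=\int_S|Dh|,\qquad I_3=\int_{\{f\ge1/4\}}\zeta h\,|Df| .
\]

Since \(H\ge\Lambda/2\) on \(S\), \eqref{mass} gives \(I_1\le CM/\Lambda\). By \eqref{hc},
\[
 I_2\le\Bigl(\frac{CM}\Lambda\Bigr)^{1/2}\Bigl(\frac{C\Lambda M}\rho\Bigr)^{1/2}=CM\rho^{-1/2}.
\]
This is where \(\Lambda\) cancels.

The function \(1-f\) is a subsolution with values in \([0,1]\). Testing its inequality with \(\zeta^2(1-f)\) gives
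\[
 \int\zeta^2T[Df]\le4\int T[D\zeta]\le CM .
\]
By \eqref{ell}, \(|Df|^2\le H\,T[Df]\). Also \(h^2\le4hf\) where \(f\ge1/4\). Hence, by \eqref{hb},
\[
 I_3\le\Bigl(\int\zeta^2T[Df]\Bigr)^{1/2}\Bigl(4\int_{B_{2\rho}}hfH\Bigr)^{1/2}\le CM(\varepsilon\rho^n)^{1/2}.
\]
Substituting these three bounds in \eqref{key}, we find
\[
 1\le CM^3\bigl(\Lambda^{-1}+\rho^{-1/2}+(\varepsilon\rho^n)^{1/2}\bigr)\le C\bigl(C_*^{-1}+2C_*^{-1/2}\bigr).
\]
This is a contradiction when \(C_*\) is large.
\end{proof}

\begin{proposition}\label{poly}
There is \(C_1=C_1(n)\) such that, if \(u\in\cS(M,R)\) and \(\log R\ge C_1M^{6n+17}\), then
\[
 H\le C_*M^3\qquad\text{in }B_{\sqrt R}.
\]
\end{proposition}

\begin{proof}
Let \(\rho\) and \(\varepsilon\) be as in Lemma~\ref{increase}, and write \(\Lambda(r)=\sup_{B_r}H\). If \(r\ge1\) and \(8\rho r\le R\), that lemma applied to \(u_{4r}\) gives
\[
 \Lambda(r)\le\max\{C_*M^3,(1-\varepsilon)\Lambda(8\rho r)\}.
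\]
Iterate this \(J\) times, starting from \(r=\sqrt R\), and then use \eqref{expbound}. Provided that \((8\rho)^J\le\sqrt R/2\), we obtain
\[
 \Lambda(\sqrt R)\le\max\bigl\{C_*M^3,\ \exp(CM^{10}-\varepsilon J)\bigr\}.
\]
Take \(J=\lceil CM^{10}/\varepsilon\rceil\). Then the second entry is at most \(1\), and \(J\log(8\rho)\le CM^{6n+17}\). The proviso therefore holds when \(C_1\) is large.
\end{proof}

\section{Oscillation of the Hessian}\label{oscillation}

The equation is now uniformly elliptic, with a ratio that is polynomial in \(M\). We first prove a form of the weak Harnack inequality whose constants are also polynomial. The price is that the supersolution must be defined in a polynomially large ball.

\begin{lemma}\label{harnack}
There is \(C_2=C_2(n)\) with the following property. Let \(u\in\cS(M,2\rho)\), with \(H\le\Lambda\) in \(B_{2\rho}\) and \(\rho\ge C_2\Lambda^2M^2\). If \(f\) is smooth on \(\overline{B_{2\rho}}\), \(f\ge0\) and \(Lf\le0\), then
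\[
 \int_{B_1}f\le CM\rho^n\min_{\overline{B_{1/4}}}f+\frac{C\Lambda M}\rho\sup_{B_1}f .
\]
\end{lemma}

\begin{proof}
Let \(\varepsilon>\min_{\overline{B_{1/4}}}f\). Take \(h\) from Lemma~\ref{resolvent}, and let \(\bar h\) be its mean over \(B_1\). By \eqref{hc} and the Poincar\'e inequality,
\begin{equation}\label{poincare}
 \int_{B_1}|h-\bar h|^2\le\frac{C\Lambda M}\rho .
\end{equation}
By Lemma~\ref{abp} and \eqref{ha}, \(h\ge1/4\) on a subset of \(B_1\) of Lebesgue measure at least \(c/(\Lambda M)\). If \(C_2\) is large, \eqref{poincare} then forces \(\bar h\ge1/8\). Using \eqref{poincare} once more, we get
\[
 |B_1\cap\{h<1/16\}|\le\frac{C\Lambda M}\rho .
\]
On the rest of \(B_1\) we have \(f\le16hfH\), since \(H\ge1\). Now use \eqref{hb} and let \(\varepsilon\) decrease to the minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant}]
Put \(N=M/\eta\ge2\) and \(\Lambda=C_*M^3\). If \(p\) is large, Proposition~\ref{poly} gives \(H\le\Lambda\) in \(B_{\sqrt R}\). Let \(\rho\ge C_2\Lambda^2M^2\) and \(J\in\mathbb N\) be parameters to be chosen, subject to
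\begin{equation}\label{room}
 (8\rho)^J\le\sqrt R .
\end{equation}

We first select a good scale. For \(0\le j\le J\) and a unit vector \(e\), let
\[
 r_j=(8\rho)^j,\qquad m_j(e)=\sup_{B_{r_j}}u_{ee}.
\]
These numbers lie in \([-\Lambda,\Lambda]\) and are nondecreasing in \(j\). Let \(de\) denote the normalized measure on the unit sphere. There is \(j<J\) such that
\begin{equation}\label{pigeon}
 \int\bigl(m_{j+1}(e)-m_j(e)\bigr)\,de\le\frac{2\Lambda}J .
\end{equation}
Replace \(u\) by \(u_{4r_j}\in\cS(M,2\rho)\). Then \(B_{r_j}\) becomes \(B_{1/4}\), and \(B_{r_{j+1}}\) becomes \(B_{2\rho}\). The functions
\[
 f_e=m_{j+1}(e)-u_{ee}
\]
satisfy \(0\le f_e\le2\Lambda\) and \(Lf_e\le0\) in \(B_{2\rho}\). The minimum of \(f_e\) over \(\overline{B_{1/4}}\) is \(m_{j+1}(e)-m_j(e)\).

Apply Lemma~\ref{harnack} to each \(f_e\), integrate in \(e\), and use \eqref{pigeon}. By Fubini's theorem there is \(x_1\in B_1\) with
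\[
 \int f_e(x_1)\,de\le\omega:=\frac{CM\Lambda\rho^n}J+\frac{CM\Lambda^2}\rho .
\]
Let \(t=\max_ef_e(x_1)\le2\Lambda\). The map \(e\mapsto f_e(x_1)\) is nonnegative and \(4\Lambda\)-Lipschitz. It is therefore at least \(t/2\) on a spherical cap of radius \(t/(8\Lambda)\). Hence \(\omega\ge ct(t/\Lambda)^{n-1}\), and so \(t\le C\Lambda\omega^{1/n}\).

We next turn this into a two-sided bound. For \(x\in B_{2\rho}\) and every \(e\),
\[
 u_{ee}(x)\le m_{j+1}(e)\le u_{ee}(x_1)+t .
\]
Thus \(Y=A(x_1)+tI-A(x)\) is nonnegative. By \eqref{garding}, \(T(x_1):A(x)\ge2=T(x_1):A(x_1)\). Using \eqref{ell}, we obtain
\[
 \Lambda^{-1}\tr Y\le T(x_1):Y\le(n-1)\Lambda t .
\]
Therefore \(|A(x)-A(x_1)|\le C\Lambda^2t\) in \(B_{2\rho}\). Returning to the original variables, we have proved that
\[
 \osc_{B_1}D^2u\le C\Lambda^3\omega^{1/n}.
\]

It remains to choose the parameters. Since \(N\ge2\), every constant depending on \(n\) is bounded by a power of \(N\). Take \(\rho=N^a\) and \(J=\lceil N^b\rceil\), first with \(a=a(n)\) large and then with \(b=b(n)\) large. Then \(\rho\ge C_2\Lambda^2M^2\) and \(C\Lambda^3\omega^{1/n}\le1/N\le\eta\). Condition \eqref{room} follows from \(\log R\ge N^p\) when \(p=p(n)\) is large. This proves the oscillation bound. Together with \eqref{mass} for \(r=1\) and \(|A|\le H\), it gives \(|D^2u|\le CM\) in \(B_1\).
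\end{proof}

\section{Completion of the proof}\label{completion}

\begin{proof}[Proof of Theorem~\ref{main}]
Take \(\delta=1/(2p)\), with \(p\) from Theorem~\ref{quant}. We first convert the upper bound for \(u\) into a gradient bound. We claim that
\begin{equation}\label{L1}
 \sup_{B_r}|Du|\le Cr^{-n-1}\int_{B_{4r}}|u| .
\end{equation}
Let \(d(x)=4r-|x|\) and \(Q=\sup_{B_{4r}}d^n|u|\). For \(0<\theta<1/4\), compare \(u(x)\) with its mean over \(B_{\theta d}(x)\), and use (ii) in \(B_{d/2}(x)\). This gives
\[
 d(x)^n|u(x)|\le C\theta^{-n}\int_{B_{4r}}|u|+C\theta Q .
\]
Taking \(\theta\) small, we get \(Q\le C\int_{B_{4r}}|u|\). One more application of (ii) proves \eqref{L1}.

Since \(u\) is subharmonic and \(|u|=2u_+-u\), the mean of \(|u|\) over \(B_{4r}\) is at most \(2\sup_{B_{4r}}u_+-u(0)\). By \eqref{L1} and the hypothesis, there is \(C_u\ge2\), depending on \(u\), such that
\[
 \sup_{B_r}|Du|\le C_u\,r(\log r)^\delta\qquad(r\ge3).
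\]

Fix \(s\ge3\) and \(0<\eta\le1\). For every \(R\ge1\), we have \(u_s\in\cS(M,R)\) with \(M=C_u(\log(sR))^\delta\). Moreover,
\[
 (M/\eta)^p=(C_u/\eta)^p(\log(sR))^{1/2}\le\log R
\]
when \(R\) is large. Theorem~\ref{quant} gives \(\osc_{B_s}D^2u\le\eta\). Since \(s\) and \(\eta\) are arbitrary, \(D^2u\) is constant.
\end{proof}

The large radius in Theorem~\ref{quant} cannot be dispensed with. For small \(\varepsilon>0\) and \(|x_2|<\pi/2\), consider the partial Legendre transform
\[
 u(x)=\sup_{t\in\R}\{tx_1-\varepsilon\cosh t\cos x_2\}.
\]
The function \(\cosh t\cos x_2\) is harmonic and strictly convex in \(t\). Hence \(u_{11}u_{22}-u_{12}^2=1\), and \(u\) is a convex solution of \eqref{eq} in every dimension. At the maximizing \(t\), we have
\[
 x_1=\varepsilon\sinh t\cos x_2,\qquad u_1=t,\qquad u_2=\varepsilon\cosh t\sin x_2 .
\]
Thus \(|Du|\le C\log(1/\varepsilon)\) in \(B_1\), while \(u_{11}(0)=1/\varepsilon\). After rescaling, this shows that for any fixed \(R\) the Hessian of a solution in \(\cS(M,R)\) can be exponentially large in \(M\).

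\end{document}
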